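\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\der}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\JJ}{\mathbf{J}}

\begin{document}

\title{Euler's identity and the defining relations for the ring of
differential operators on a smooth affine variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Bavula's finite presentation of the ring of
differential operators on a smooth affine variety in characteristic zero.
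One family of relations has to be corrected: as printed it lacks a
commutator term, and the printed statement is shown to hold only for curves.
With this term restored, the theorem is proved in every dimension. Both the
generation and the completeness of the relations follow from Cramer's rule
and an operator form of Euler's identity for homogeneous polynomials. The
proof uses no localization and no structure theory of differential
operators. The only result quoted is the Jacobian criterion.
\end{abstract}

\section{Introduction}

We work in the setting of \cite{Bav}. Thus $K$ is a field of characteristic
zero, $P_n=K[x_1,\ldots,x_n]$, the ideal $I=(f_1,\ldots,f_m)$ of $P_n$ is
prime and not maximal, and $A=P_n/I$. A bar denotes reduction modulo $I$; it
is omitted over the $x_k$. We write $\Der_K(A)$ for the module of
$K$-derivations of $A$ and $\CD(A)$ for the ring of differential operators on
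$A$. Let $r$ be the rank of the {\bf Jacobi matrix}
$(\overline{\der f_i/\der x_j})$ over the field of fractions of $A$, so that
$\dim A=n-r$. Its minor with rows $\bi=(i_1<\cdots<i_r)$ and columns
$\bj=(j_1<\cdots<j_r)$ is denoted by $\D(\bi,\bj)$. The tuples of rows
(resp.\ columns) of the nonzero $r\times r$ minors form the set $\II_r$
(resp.\ $\JJ_r$). The increasing $(r+1)$-tuples that contain a member of
$\JJ_r$ form the set $\JJ_{r+1}$.

For $\bi\in\II_r$ and any tuple $\bj=(j_1,\ldots,j_{r+1})$ of column indices,
the rule
\begin{equation}\label{def}
g\mapsto\overline{\det\frac{\der(f_{i_1},\ldots,f_{i_r},g)}
{\der(x_{j_1},\ldots,x_{j_{r+1}})}}
\end{equation}
is a derivation $P_n\to A$. It kills every $f_l$ because the rank is $r$, so
it induces a derivation $\der_{\bi,\bj}$ of $A$. The element
$\der_{\bi,\bj}(x_k)$ is zero for $k\notin\bj$. For $\bj\in\JJ_{r+1}$ and
$k=j_\nu$ it is
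$(-1)^{r+1+\nu}\D(\bi;j_1,\ldots,\widehat{j_\nu},\ldots,j_{r+1})$, where the
hat marks an omitted index.

The letter $c$ always stands for a pair $(\bi,\bj)\in\II_r\times\JJ_r$. We put
$$\D_c:=\D(\bi,\bj),\qquad \der_{c,k}:=\der_{\bi;j_1,\ldots,j_r,k},\qquad
N_c:=\{1,\ldots,n\}\setminus\{j_1,\ldots,j_r\}.$$
Sums over $k$ run from $1$ to $n$. By (\ref{def}), $\der_{c,k}=0$ for
$k\notin N_c$, and
\begin{equation}\label{coord}
\der_{c,s}(x_s)=\D_c,\qquad \der_{c,s}(x_t)=0\qquad (s,t\in N_c,\ t\neq s).
\end{equation}
The {\bf Jacobian criterion} (\cite{Eis}, 16.19) says that, for a prime ideal
$\mathfrak p$ of $A$, the ring $A_{\mathfrak p}$ is regular iff some $\D_c$
lies outside $\mathfrak p$. So $A$ is regular iff $\sum_cA\D_c=A$.

The first theorem is Theorem 1.1 of \cite{Bav}.

\begin{theorem}\label{ThDer}
If $A$ is regular, then the left $A$-module $\Der_K(A)$ has a presentation
with generators $\der_{\bi',\bj'}$ $(\bi'\in\II_r$, $\bj'\in\JJ_{r+1})$ and
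relations
\begin{equation}\label{lin}
\D_c\,\der_{\bi',\bj'}=\sum_k\der_{\bi',\bj'}(x_k)\,\der_{c,k}
\qquad\mbox{for all }c,\ \bi',\ \bj'.
\end{equation}
\end{theorem}

The second is the main theorem of \cite{Bav} (Theorem 1.2 there), with a
correction that is explained below. Symbols $d_{\bi',\bj'}$ are taken to be
alternating in the entries of $\bj'$, and
$d_{c,k}:=d_{\bi;j_1,\ldots,j_r,k}$. In particular, $d_{c,k}=0$ for
$k\notin N_c$.

\begin{theorem}\label{ThD}
Suppose that $A$ is regular. Let $D$ be the $K$-algebra with generators
$x_1,\ldots,x_n$ and $d_{\bi',\bj'}$ $(\bi'\in\II_r$, $\bj'\in\JJ_{r+1})$ and
with the following relations, for all values of the indices:
\begin{gather}
[x_k,x_l]=0,\qquad f_1=\cdots=f_m=0,\label{R1}\\
[d_{\bi',\bj'},x_k]=\der_{\bi',\bj'}(x_k),\label{R2}\\
\D_c\,d_{\bi',\bj'}=\sum_k\der_{\bi',\bj'}(x_k)\,d_{c,k},\label{R3}\\
\D_c\,[d_{c,s},d_{c,t}]=\der_{c,s}(\D_c)\,d_{c,t}-\der_{c,t}(\D_c)\,d_{c,s}
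\qquad(s,t\in N_c,\ s\neq t).\label{R4}
\end{gather}
Then $x_k\mapsto x_k$, $d_{\bi',\bj'}\mapsto\der_{\bi',\bj'}$ defines an
isomorphism $\varphi:D\to\CD(A)$.
\end{theorem}

The hypotheses, the generators and the relations (\ref{R1})--(\ref{R3}) are
exactly those of \cite{Bav}. In place of (\ref{R4}), the arXiv text of
\cite{Bav} has
\begin{equation}\label{printed}
\der_{c,s}(\D_c)\,d_{c,t}=\der_{c,t}(\D_c)\,d_{c,s}
\qquad(s,t\in N_c,\ s\neq t),
\end{equation}
which is (\ref{R4}) without its left-hand side. That term cannot be left out.

\begin{proposition}\label{sharp}
Suppose that $A$ is regular. The conclusion of Theorem \ref{ThD}, with
(\ref{printed}) in place of (\ref{R4}), holds iff $\dim A=1$.
\end{proposition}

The argument in \cite{Bav} is local. The rings $\CD(A_{\D_c})$ are determined
by means of a noncommutative Zariski lemma, iterated Ore extensions and a
centralizer computation in the function field. Then $D$ is Ore-localized at
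each $\D_c$, and the result is obtained by faithful flatness.

Another route to Theorem \ref{ThD} is to identify $D$ with the enveloping
algebra of the Lie--Rinehart algebra $\Der_K(A)$, which is known to be
$\CD(A)$. Kr\"ahmer and Mahaman (\cite{KM}, Theorem 2.22) deduce the latter
fact from Rinehart's Poincar\'e--Birkhoff--Witt theorem \cite{Rin} and the
isomorphism $\mathrm{Sym}_A\Der_K(A)\simeq\mathrm{gr}\,\CD(A)$. The work then
lies in this isomorphism. It is proved with local coordinates (\cite{EGA},
16.11; see also \cite{MR}, Chapter 15), or, by Narv\'aez Macarro \cite{Nar},
by embedding $\mathrm{gr}\,\CD(A)$ in the graded dual of the symmetric algebra
of the K\"ahler differentials and identifying that dual.

The proof below determines neither the localizations nor the associated
graded algebras. Cramer's rule gives derivations $\theta_1,\ldots,\theta_n$
of $A$ such that, for every operator $u$ of order at most $p$,
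$$\sum_k[u,x_k]\,\theta_k=pu+(\mbox{terms of order}<p).$$
So $u$ can be recovered, up to lower order, from the commutators $[u,x_k]$,
which also have lower order. Read in $\CD(A)$, this identity shows that
$\varphi$ is surjective. Read in $D$, it shows that $\varphi$ is injective.

{\it Remark}. The ingredients have the following origins. The case $M=A$ of
Lemma \ref{Cramer}, and the use of a relation $1=\sum b_c\D_c$, are in
\cite{Bav} (Proposition 2.4 and Corollary 2.6). Formula (\ref{dual}) describes
a dual basis for the projective module of K\"ahler differentials. That
$a\mapsto[u,a]$ is a derivation modulo lower order is the starting point of
the usual symbol calculus (see \cite{Nar}). Lowering the order by commuting
with the $x_k$ is the classical way to show that the Weyl algebra is simple
and equal to $\CD(P_n)$ (\cite{Cou}, Chapters 2 and 3). For the Weyl algebra
the displayed identity is Euler's formula
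$\sum\xi_k\,\der\sigma/\der\xi_k=p\sigma$ for the principal symbol $\sigma$ of
$u$. The point of this paper is that the identity holds globally, in both
algebras, and suffices for the whole theorem.

Section \ref{gen} contains the proof of Theorem \ref{ThDer} and of the
surjectivity of $\varphi$. The proof of Theorem \ref{ThD} is finished in
Section \ref{rel}, and is followed by the proof of Proposition \ref{sharp}.
Section \ref{ess} extends both theorems to regular localizations of $A$.

\section{Generators for the ring of differential operators}\label{gen}

In this section and the next, $A$ is regular. We fix elements $b_c\in A$ with
$\sum_cb_c\D_c=1$ and put
$$\theta_k:=\sum_cb_c\,\der_{c,k}\in\Der_K(A),\qquad k=1,\ldots,n.$$

\begin{lemma}\label{Cramer}
{\bf (Cramer's rule)} Let $\delta:A\to M$ be a $K$-derivation with values in
an $A$-module $M$. For all $a\in A$ and all $c$,
\begin{align}
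\D_c\,\delta(a)&=\sum_k\der_{c,k}(a)\,\delta(x_k),\label{cr}\\
\delta(a)&=\sum_k\theta_k(a)\,\delta(x_k).\label{dual}
\end{align}
\end{lemma}

{\it Proof}. Let $a=\overline g$. Expansion of (\ref{def}) along the last
column gives
$$\der_{c,k}(a)=\D_c\,\overline{\frac{\der g}{\der x_k}}
+\sum_{\nu=1}^r\lambda_\nu\,\overline{\frac{\der f_{i_\nu}}{\der x_k}}$$
with cofactors $\lambda_\nu\in A$ that do not depend on $k$. By the chain
rule, the right-hand side of (\ref{cr}) is
$\D_c\delta(\overline g)+\sum_\nu\lambda_\nu\delta(\overline{f_{i_\nu}})
=\D_c\delta(a)$. To get (\ref{dual}), multiply (\ref{cr}) by $b_c$ and sum
over $c$. $\Box$

\medskip

For $M=A$ the lemma says that every $\delta\in\Der_K(A)$ satisfies
\begin{equation}\label{expand}
\D_c\,\delta=\sum_k\delta(x_k)\,\der_{c,k},\qquad
\delta=\sum_k\delta(x_k)\,\theta_k.
\end{equation}

{\bf Proof of Theorem \ref{ThDer}}. Let $M$ be the $A$-module with generators
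$d_{\bi',\bj'}$ and relations (\ref{R3}). The first equality in
(\ref{expand}) gives (\ref{lin}), so there is an $A$-linear map
$\alpha:M\to\Der_K(A)$, $d_{\bi',\bj'}\mapsto\der_{\bi',\bj'}$. Define an
$A$-linear map in the other direction by
$\beta(\delta):=\sum_{c,k}b_c\,\delta(x_k)\,d_{c,k}$. The second equality in
(\ref{expand}) says that $\alpha\beta=\mathrm{id}$. By (\ref{R3}),
$\beta(\der_{\bi',\bj'})=\sum_cb_c\D_c\,d_{\bi',\bj'}=d_{\bi',\bj'}$, so
$\beta\alpha=\mathrm{id}$. $\Box$

\medskip

By definition, $\CD(A)$ is the union of the terms of the {\bf order
filtration}
$$\CD_{-1}:=0,\qquad
\CD_p:=\{u\in\End_K(A)\mid[u,a]\in\CD_{p-1}\mbox{ for all }a\in A\}\quad
(p\geq0).$$
Here $\CD_0=A$, each $\CD_p$ is an $A$-bimodule, and the left and right
actions of $A$ on $\CD_p/\CD_{p-1}$ coincide. For $u\in\CD(A)$ put
$E(u):=\sum_k[u,x_k]\,\theta_k$.

\begin{lemma}\label{Euler1}
{\bf (Euler's identity in $\CD(A)$)} If $p\geq0$ and $u\in\CD_p$, then
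$E(u)-pu\in\CD_{p-1}$.
\end{lemma}

{\it Proof}. For $p=0$ we have $E(u)=0$. Let $p\geq1$ and $a\in A$. Since
$[[u,x_k],a]=[[u,a],x_k]$ and $[\theta_k,a]=\theta_k(a)$,
$$[E(u),a]=E([u,a])+\sum_k[u,x_k]\cdot\theta_k(a).$$
Work modulo $\CD_{p-2}$. The first term is $(p-1)[u,a]$, by induction on $p$.
The second is $[u,a]$, by (\ref{dual}) applied to the derivation
$A\to\CD_{p-1}/\CD_{p-2}$, $a\mapsto[u,a]$. Hence
$[E(u)-pu,a]\in\CD_{p-2}$ for all $a\in A$, which is the assertion. $\Box$

\begin{corollary}\label{onto}
The algebra $\CD(A)$ is generated by $A$ and $\theta_1,\ldots,\theta_n$, and
therefore by $A$ and the $\der_{\bi',\bj'}$ with $\bi'\in\II_r$,
$\bj'\in\JJ_{r+1}$.
\end{corollary}

{\it Proof}. Each $p\geq1$ is invertible in $K$, so Lemma \ref{Euler1} gives
$\CD_p\subseteq\CD_{p-1}+\sum_k\CD_{p-1}\theta_k$. $\Box$

\section{Defining relations for the ring of differential
operators}\label{rel}

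We first check that $\varphi$ exists. In $\CD(A)$ the relations (\ref{R1}) and
(\ref{R2}) are clear, and (\ref{R3}) is (\ref{lin}). Let $s\neq t$ be in
$N_c$. By (\ref{coord}), the derivation $[\der_{c,s},\der_{c,t}]$ sends $x_t$
to $\der_{c,s}(\D_c)$, sends $x_s$ to $-\der_{c,t}(\D_c)$, and kills the other
$x_k$ with $k\in N_c$. So (\ref{expand}) gives
\begin{equation}\label{comm}
\D_c\,[\der_{c,s},\der_{c,t}]
=\der_{c,s}(\D_c)\,\der_{c,t}-\der_{c,t}(\D_c)\,\der_{c,s},
\end{equation}
which is (\ref{R4}).

By (\ref{R1}) there is a homomorphism $A\to D$, and its composite with
$\varphi$ is the inclusion $A\subseteq\CD(A)$. So we may regard $A$ as a
subalgebra of $D$, and $A\cap\ker\varphi=0$. Let
$$L:=\sum_{\bi',\bj'}A\,d_{\bi',\bj'}\subseteq D,\qquad
e_k:=\sum_cb_c\,d_{c,k}\in L.$$
By (\ref{R2}) and the Leibniz rule, $[L,A]\subseteq A$. For all $v\in L$,
\begin{equation}\label{expandD}
\D_c\,v=\sum_k[v,x_k]\,d_{c,k},\qquad v=\sum_k[v,x_k]\,e_k.
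\end{equation}
Indeed, the first equality is left $A$-linear in $v$ and holds for
$v=d_{\bi',\bj'}$ by (\ref{R2}) and (\ref{R3}). The second follows on
multiplying by $b_c$ and summing over $c$.

Put $F_0:=A$ and $F_1:=A+L$; the latter is an $A$-bimodule because
$[L,A]\subseteq A$. For $p\geq 2$ let $F_p$ be the span of the products of $p$
elements of $F_1$. Then $F_0\subseteq F_1\subseteq\cdots$,
$F_pF_q\subseteq F_{p+q}$ and $D=\bigcup_pF_p$. The Leibniz rule gives
\begin{equation}\label{lower}
[F_p,A]\subseteq F_{p-1}\qquad(p\geq1).
\end{equation}
The relations (\ref{R4}) are needed only for the next lemma.

\begin{lemma}\label{almost}
$[F_p,F_1]\subseteq F_p$ for all $p\geq0$.
\end{lemma}

{\it Proof}. By the Leibniz rule and the inclusion $[L,A]\subseteq A$, it is
enough to show that $[v,w]\in F_1$ for $v,w\in L$. For $a\in A$ we have
$[av,w]-a[v,w]=[a,w]v\in L$. So the commutator is an $A$-bilinear map from
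$L\times L$ to the left $A$-module $D/F_1$. By (\ref{expandD}) and (\ref{R4}),
$$\D_c^3\,[v,w]\equiv\D_c\,[\D_cv,\D_cw]\equiv
\sum_{s,t\in N_c}[v,x_s]\,[w,x_t]\,\D_c\,[d_{c,s},d_{c,t}]\equiv0
\pmod{F_1}.$$
The elements $\D_c^3$ generate the unit ideal of $A$, since the $\D_c$ do.
Hence $[v,w]\in F_1$. $\Box$

\begin{lemma}\label{Euler2}
{\bf (Euler's identity in $D$)} If $p\geq1$ and $u\in F_p$, then
$\sum_k[u,x_k]\,e_k-pu\in F_{p-1}$.
\end{lemma}

{\it Proof}. We may assume that $u=v_1\cdots v_p$ with all $v_i\in F_1$. Each
$[v_i,x_k]$ lies in $A$, and $[v_{i+1}\cdots v_p,e_k]\in F_{p-i}$ by Lemma
\ref{almost}. So, modulo $F_{p-1}$,
\begin{align*}
\sum_k[u,x_k]\,e_k
&=\sum_{i=1}^p\sum_kv_1\cdots v_{i-1}\,[v_i,x_k]\,v_{i+1}\cdots v_p\,e_k\\
&\equiv\sum_{i=1}^pv_1\cdots v_{i-1}\Big(\sum_k[v_i,x_k]\,e_k\Big)
v_{i+1}\cdots v_p.
\end{align*}
By (\ref{expandD}), the sum in brackets lies in $v_i+A$. Therefore each of the
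$p$ terms is congruent to $u$. $\Box$

\medskip

{\bf Proof of Theorem \ref{ThD}}. The map $\varphi$ is surjective by Corollary
\ref{onto}. We show by induction that $F_p\cap\ker\varphi=0$, the case $p=0$
being known. Let $p\geq1$ and $u\in F_p\cap\ker\varphi$. By (\ref{lower}),
every $[u,x_k]$ lies in $F_{p-1}\cap\ker\varphi=0$. Lemma \ref{Euler2} now
gives $pu\in F_{p-1}$. So $u\in F_{p-1}\cap\ker\varphi=0$. $\Box$

\medskip

It remains to justify the correction. The proofs above do not depend on what
follows.

\medskip

{\it Example}. Let $A=K[x,y,z]/(x^2+y^2+z^2-1)$, and let $c$ correspond to the
minor $\D_c=2x$. Then $\der_{c,2}=2x\der_y-2y\der_x$ and
$\der_{c,3}=2x\der_z-2z\der_x$. Relation (\ref{printed}) would give
$y\,\der_{c,3}=z\,\der_{c,2}$, but the two sides send $z$ to $2xy$ and to $0$.
The true relation is
$2x[\der_{c,2},\der_{c,3}]=-4y\,\der_{c,3}+4z\,\der_{c,2}$.

\medskip

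{\bf Proof of Proposition \ref{sharp}}. Each set $N_c$ has $\dim A$ elements.
If $\dim A=1$, the families (\ref{R4}) and (\ref{printed}) are both empty, and
Theorem \ref{ThD} applies.

Let $\dim A\geq2$, and let $D'$ be the algebra defined by
(\ref{R1})--(\ref{R3}) and (\ref{printed}). Suppose that $x_k\mapsto x_k$,
$d_{\bi',\bj'}\mapsto\der_{\bi',\bj'}$ defines a homomorphism
$\varphi':D'\to\CD(A)$. We show that it is not injective. Applying $\varphi'$
to (\ref{printed}) and evaluating at $x_t$, we get $\der_{c,s}(\D_c)\D_c=0$.
As $A$ is a domain, $\der_{c,s}(\D_c)=0$ for all $c$ and all $s\in N_c$. So
every relation (\ref{printed}) reads $0=0$.

Now fix $c$ with $\D_c\neq0$ and distinct $s,t\in N_c$. The map
$\Der_K(A)\to\CD(A)$, $\delta\mapsto\delta+x_s\delta(x_t)$, is $A$-linear and
does not change commutators with elements of $A$. (It is a connection on $A$
with curvature $dx_s\wedge dx_t$.) Hence
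$$x_k\mapsto x_k,\qquad
d_{\bi',\bj'}\mapsto\der_{\bi',\bj'}+x_s\,\der_{\bi',\bj'}(x_t)$$
respects (\ref{R1})--(\ref{R3}) and defines a homomorphism
$\psi:D'\to\CD(A)$. Let $w:=\D_c[d_{c,s},d_{c,t}]\in D'$. By (\ref{comm}),
$\varphi'(w)=0$. But $w\neq0$, since
$$\psi(w)=\D_c\,[\der_{c,s},\,\der_{c,t}+x_s\D_c]
=\D_c\,\der_{c,s}(x_s\D_c)=\D_c^3\neq0.\qquad\Box$$

\section{Regular algebras of essentially finite type}\label{ess}

Let $\CA=S^{-1}A$, where $S\subseteq A\setminus\{0\}$ is multiplicatively
closed and $A$ need not be regular. The $\der_{\bi',\bj'}$ extend uniquely to
derivations of $\CA$. The next statement gives Theorems 4.2 and 4.3 of
\cite{Bav}, the latter with the same correction as before.

\begin{theorem}
Suppose that $\CA$ is regular, and let $\bi'$, $\bj'$ run through $\II_r$,
$\JJ_{r+1}$.
\begin{enumerate}
\item The $\CA$-module $\Der_K(\CA)$ has a presentation with generators
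$\der_{\bi',\bj'}$ and relations (\ref{lin}).
\item The $K$-algebra $\CD(\CA)$ is obtained by freely adjoining the
$d_{\bi',\bj'}$ to $\CA$ and imposing the relations (\ref{R2})--(\ref{R4}).
\end{enumerate}
\end{theorem}

{\it Proof}. By the Jacobian criterion, no prime ideal of $\CA$ contains all
the $\D_c$, so $\sum_cb_c\D_c=1$ for some $b_c\in\CA$. In the proofs of
Theorems \ref{ThDer} and \ref{ThD}, the fact that the $x_k$ generate $A$ was
used twice. It gave (\ref{cr}), and it gave the equality
$[d_{\bi',\bj'},a]=\der_{\bi',\bj'}(a)$ behind the inclusion
$[L,A]\subseteq A$. Over $\CA$, the same arguments prove both equalities for
$a\in A$. In each of them the two sides, as functions of $a$, are derivations
from $\CA$ to an $\CA$-bimodule. Such a derivation $\delta$ is determined by
its restriction to $A$, because $\delta(h^{-1})=-h^{-1}\delta(h)h^{-1}$ for
$h\in S$. So both equalities hold for all $a\in\CA$, and the remaining steps
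apply with $\CA$ in place of $A$. $\Box$

\end{document}
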